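\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\K{{\mathbb K}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\Pm}{P^{\mathrm{mob}}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notrem}[theorem]{Notation and Remarks}
\newtheorem{defrem}[theorem]{Definition and Remark}
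\newtheorem{example}[theorem]{Example}

\title[Rank $3$ quadratic equations of normal varieties]{On the components of the rank $3$ locus of a normal projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{rank of quadratic equation, minimal irreducible decomposition, divisor class group, Brill--Noether loci}
\subjclass[2020]{14N05, 14C20, 14H51, 14M15}

\begin{abstract}
Let $\Phi_3(X,L)$ be the locus of rank $3$ quadrics containing a projective variety $X$ embedded by $|L|$. E.~Park found an irreducible decomposition of $\Phi_3(X,L)$ when $X$ is locally factorial and $\Pic(X)$ is finitely generated, and a sufficient condition for its minimality.

We remove both hypotheses. For every normal $X$ and every $L$ we give a finite irreducible decomposition, the dimension and birational type of each piece, and a necessary and sufficient condition for a piece to be a component. We list the components for every $L$ when $\Cl(X)$ is finitely generated, for general $L$ when it is not, and for every $L$ of degree at least $4g+1$ on a smooth curve of genus $g$. The last bound is sharp for $g\ge3$. Normality cannot be removed: every projective algebraic set is the rank $3$ locus of a linearly normal variety with finitely generated Picard group.
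\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Throughout, $\K$ is an algebraically closed field with $\operatorname{char}\K\ne2$. Varieties are integral, and algebraic sets carry the reduced structure. For a very ample line bundle $L$ on a projective variety $X$, the quadratic equations of the embedding by $|L|$ form the space
\[
I(X,L)_2=\ker\big(\Sym^2H^0(X,L)\to H^0(X,2L)\big).
\]
In many cases this space is spanned by quadrics of rank $3$, the least possible rank (cf.\ \cite{HLMP}, \cite{AP}). This leads to the problem of finding the irreducible components of the projective algebraic set
\[
\Phi_3(X,L)=\{[Q]\in\P(I(X,L)_2)\mid \operatorname{rank}Q=3\}.
\]

We write divisor classes additively. If $s,t\in H^0(A)$ are linearly independent and $h\in H^0(L-2A)$ is nonzero, then
\begin{equation}\label{eq:Q}
Q(s,t,h)=(s^2h)\cdot(t^2h)-(sth)\cdot(sth)\in\Sym^2H^0(L)
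\end{equation}
defines a point of $\Phi_3(X,L)$. Let $W(A)$ be the set of these points. It is denoted by $W(A,B)$, with $B=L-2A$, in the following result of Park.

\begin{theorem}[Theorems 1.2 and 1.6 in \cite{P}]\label{thm:Park}
Let $X$ be locally factorial with $\Pic(X)$ finitely generated. Then $\Phi_3(X,L)$ is the union of the finitely many varieties $W(A)$. If the general member of $|A|$ is a prime divisor, and that of $|L-2A|$ is prime or zero, then $W(A)$ is an irreducible component.
\end{theorem}

Park and Sim \cite{PS} later proved, in characteristic $0$, that the decomposition is minimal for rational normal curves, and found the normalization of $W(A)$ for all Veronese varieties. For curves, the relation between quadrics of low rank and pencils is classical (cf.\ \cite{AM}, \cite{ArH}). It is used in \cite{Ka} and \cite{R} to compute dimensions of rank loci of general curves.

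The decomposition in Theorem \ref{thm:Park} fails for a quadric cone. For an elliptic quintic the $W(A)$ are points, while $\Phi_3$ is a curve \cite[Section 4]{P}. Even for a rational ruled surface the decomposition need not be minimal (Example \ref{ex:F4}). The purpose of this paper is to treat all these situations together.

Let $X$ be normal. The definitions above make sense for all $A,L$ in the group $\Cl(X)$ of Weil divisor classes, and we allow this generality. The classes algebraically equivalent to zero form an abelian variety $J$. For $p\ge1$ and $q\ge0$ put
\[
\Sigma^{p,q}=\{A\in\Cl(X)\mid h^0(A)\ge p+1,\ h^0(L-2A)\ge q+1\},\qquad\Sigma=\Sigma^{1,0}.
\]
These are projective algebraic sets, and only finitely many are nonempty. A closed subvariety $T\subset\Sigma$ has \emph{type} $(p,q)$ if $h^0(A)=p+1$ and $h^0(L-2A)=q+1$ for general $A\in T$. Let $T^\circ\subset T$ be the open set where these equalities hold, and define
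\[
W(T)=\overline{\textstyle\bigcup_{A\in T^\circ}W(A)}.
\]
A linear system, or a class, is \emph{mobile} if it has no fixed component. We call $T$ mobile if its general point is. Let $\Div$ and $\Pen$ be the spaces of effective Weil divisors and of linear pencils on $X$. Square brackets denote images in $\Cl(X)$. Put
\[
P=\{(\Lambda,F)\in\Pen\times\Div\mid 2[\Lambda]+[F]=L\},\qquad \pi:P\to\Sigma,\quad\pi(\Lambda,F)=[\Lambda],
\]
and let $P(T)$ be the closure of $\pi^{-1}(T^\circ)$.

\begin{theorem}\label{thm:main1}
Let $X$ be a normal projective variety and $L\in\Cl(X)$. Let $\mathcal T$ be the finite set of mobile irreducible components of the sets $\Sigma^{p,q}$.
\begin{enumerate}
\item If $T\in\mathcal T$ has type $(p,q)$, then $W(T)$ is a projective variety birational to $T\times\G(1,\P^p)\times\P^q$. Its dimension is $\dim T+2p+q-2$.
\item These varieties are pairwise distinct, and
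\[
\Phi_3(X,L)=\bigcup_{T\in\mathcal T}W(T).
\]
\item For $T\in\mathcal T$, the variety $W(T)$ is an irreducible component if and only if a general $(\Lambda,F)\in P(T)$ satisfies
\[
\dim_{(\Lambda+E,\,F-2E)}P\le\dim W(T)\quad\text{for all divisors $E$ with }0\le2E\le F.
\]
This holds, for instance, if $T$ is a component of $\Sigma$ and $|L-2A|$ has a reduced member for general $A\in T$.
\end{enumerate}
\end{theorem}

This contains Theorem \ref{thm:Park}. To turn (3) into a list of the components, we use a condition which does not involve $L$.

\begin{definition}
For an irreducible component $D$ of $\Div$, let $E_D$ be the largest effective divisor such that every member of $D$ contains $2E_D$. A pair $(G,D)$ of irreducible components of $\Pen$ and $\Div$ is \emph{admissible} if $G$ contains a mobile pencil and $G+E_D=\{\Lambda+E_D\mid\Lambda\in G\}$ is again an irreducible component of $\Pen$.
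\end{definition}

\begin{theorem}\label{thm:main2}
Let $X$ be a normal projective variety, and let $L$ be general in its coset modulo $J$. The minimal irreducible decomposition of $\Phi_3(X,L)$ is
\[
\Phi_3(X,L)=\bigcup_{(G,D)\ \mathrm{admissible}}\ \bigcup_T\ W(T),
\]
where $T$ runs over the irreducible components of $\Sigma(G,D)=\{A\in[G]\mid L-2A\in[D]\}$. Each component occurs once, and $\dim W(T)=\dim G+\dim D-\dim J$.
\end{theorem}

If $X$ is an abelian variety, this applies to every ample $L$, since $L+J$ consists of translates of $L$. If $\Cl(X)$ is finitely generated, then $J=0$ and the answer is numerical.

\begin{corollary}\label{cor:fg}
Let $X$ be a normal projective variety with $\Cl(X)$ finitely generated, and let $L$ be arbitrary. For $A\in\Sigma$, let $E_A$ be the round-down of half the fixed part of $|L-2A|$. Then $A\mapsto W(A)$ is a bijection from
\[
\{A\in\Sigma\mid A\text{ is mobile and }h^0(A+E_A)=h^0(A)\}
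\]
onto the set of irreducible components of $\Phi_3(X,L)$.
\end{corollary}

The next theorem describes these components. Its first part is due to Park \cite[Section 3]{P} under all the hypotheses of Theorem \ref{thm:Park}, including primality.

\begin{theorem}\label{thm:WA}
Let $X$ be a normal projective variety, and let $A\in\Sigma$ have type $(p,q)$.
\begin{enumerate}
\item The map $\G(1,\P^p)\times\P^q\to W(A)$ given by \eqref{eq:Q} is the normalization, and
\[
\deg W(A)=\frac{2^{2p+q-2}}{p}\binom{2p+q-2}{q}\binom{2p-2}{p-1}.
\]
\item $W(A)$ is smooth if and only if it is normal, if and only if there is no class $E$ with $h^0(E)\ge2$, $h^0(A-E)\ge2$ and $h^0(L-2A-E)\ge1$.
\end{enumerate}
\end{theorem}

For $(\P^n,\mathcal O(d))$ it follows that $W(\mathcal O(\ell))$ is smooth exactly when $\ell=1$ or $d=2\ell$. This settles Problem (iv) of \cite{PS}, where singularity is proved for $2\le\ell<\lfloor d/2\rfloor$.

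Now let $C$ be a smooth curve of genus $g$. Write $\mathcal G_a$ for the set of components of the variety $G^1_a$ of pencils of degree $a$ which contain a base point free pencil. Let $\theta$ be the class of the theta divisor, and put $c_k=\frac1{k+1}\binom{2k}k$.

\begin{theorem}\label{thm:curves}
Let $L$ be a line bundle of degree $d$ on $C$, and put $n=d-2g-2$.
\begin{enumerate}
\item If $d\ge4g+1$, the irreducible components of $\Phi_3(C,L)$ are the following:
\begin{enumerate}
\item one of dimension $\dim G+d-2a-g$ for each $G\in\mathcal G_a$ with $a\le g$;
\item one for each integer $a$ with $g<a<d/2$, of dimension $n$ and degree
\[
2^n\sum_{j=0}^g4^j\binom gj\binom n{d-2a-g+j}c_{a-1-j};
\]
\item if $d$ is even, the $4^g$ varieties $W(A)$ with $2A=L$.
\end{enumerate}
For each $g\ge3$ this list is incomplete for some $(C,L)$ with $d=4g$.
\item Let $\operatorname{char}\K=0$, and let $L$ be general of any degree. The components arise from the $G\in\mathcal G_a$ with $a\le d/2$. With $\tau=\dim[G]$, the number arising from $G$ is $0$, $4^\tau(\theta^\tau\cdot[G])/\tau!$ or $1$, according as $\tau+d-2a$ is less than, equal to or greater than $g$.
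\end{enumerate}
\end{theorem}

For $g=1$ and $d=5$ we get an irreducible curve of degree $10$, as was found by computer for one elliptic quintic in \cite[Section 4]{P}. The example with $d=4g$ also shows that Theorem \ref{thm:main2} can fail for special $L$. For such $L$ we have in general only the less explicit criterion of Theorem \ref{thm:main1}.(3).

Finally, no such structure theory exists without normality.

\begin{theorem}\label{thm:universal}
Every nonempty projective algebraic set is isomorphic to $\Phi_3(X,L)$ for some projective variety $X$ with finitely generated Picard group and some very ample $L$.
\end{theorem}

For example, a K3 surface occurs, whereas by Theorem \ref{thm:main1} it is never a component when $X$ is normal.

Section 2 constructs the parameter spaces and proves Theorem \ref{thm:WA}. Section 3 proves Theorems \ref{thm:main1} and \ref{thm:main2}, and Section 4 deals with curves. Section 5 contains the examples and the proof of Theorem \ref{thm:universal}.

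\section{Construction of $W(T)$}

\noindent In this section and the next, $X$ is a normal projective variety with smooth locus $U$. Thus $\Cl(X)=\Pic(U)$ and $H^0(X,A)=H^0(U,A)$. Degrees are taken with respect to a fixed very ample bundle $\mathcal O(1)$.

\begin{notrem}\label{nr:Picard}
We use the classical Picard variety $J$ of Weil divisors \cite[IV.4 and VI.1]{La}. Regard $\Cl(X)$ as the disjoint union of the cosets of $J$. The defining properties of $J$ give the following.
\begin{enumerate}
\item There is a line bundle $\mathcal P$ on $U\times\Cl(X)$ whose restriction to $U\times\{A\}$ is $A$.
\item If $S$ is a smooth variety and $\mathcal M$ is a line bundle on $U\times S$, then the induced map $S\to\Cl(X)$ is a morphism on a dense open subset.
\end{enumerate}
Since Chow varieties are of finite type, the effective divisors of bounded degree lie in finitely many cosets.
\end{notrem}

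Although $U$ is not proper, Grothendieck's construction \cite[7.7.6]{EGA} works on it.

\begin{lemma}\label{lem:module}
Let $S$ be a scheme of finite type and $\mathcal M$ a line bundle on $U\times S$.
\begin{enumerate}
\item There is a coherent sheaf $\mathcal Q$ on $S$ with isomorphisms of modules, functorial in $S'\to S$,
\[
H^0(U\times S',\mathcal M_{S'})\cong\Hom(\mathcal Q_{S'},\mathcal O_{S'}).
\]
\item If $S$ is reduced and $\mathcal M$ is trivial on every fiber, then $\mathcal M$ is pulled back from $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The property determines $\mathcal Q$ up to unique isomorphism, so we may take $S$ and $S'$ affine. Then $\mathcal O(1)$ is ample on $U\times S$, and there is a presentation
\[
\mathcal O(-l)^{\oplus m}\to\mathcal O(-k)^{\oplus r}\to\mathcal M^{-1}\to0.
\]
Pull it back to $U\times S'$, dualize and take sections. This identifies $H^0(U\times S',\mathcal M_{S'})$ with the kernel of a map
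\[
H^0(X,\mathcal O(k))^{\oplus r}\otimes\mathcal O(S')\to H^0(X,\mathcal O(l))^{\oplus m}\otimes\mathcal O(S')
\]
given by a fixed matrix over $\mathcal O(S)$. Take for $\mathcal Q$ the cokernel of the transposed matrix.

(2) As $H^0(U,\mathcal O_U)=\K$, all fibers of $\mathcal Q$ have dimension one. So $\mathcal Q$ is invertible, and the tautological map from the pullback of $\mathcal Q^\vee$ to $\mathcal M$ vanishes nowhere.
\end{proof}

\begin{defrem}\label{dr:spaces}
Apply Lemma \ref{lem:module} to $\mathcal P$. The fiber of $\mathcal Q$ at $A$ is $H^0(A)^\vee$, so $h^0$ is upper semicontinuous on $\Cl(X)$. Define $\Div$ and $\Pen$ as the reduced Grassmannians of locally free quotients of $\mathcal Q$ of rank $1$ and $2$. Their parts of bounded degree are projective. Hence so are $P$ and the $\Sigma^{p,q}$, and only finitely many $\Sigma^{p,q}$ are nonempty.

By Lemma \ref{lem:module}.(2), multiplication of sections defines addition morphisms
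\[
\Div\times\Div\to\Div\qquad\text{and}\qquad\Pen\times\Div\to\Pen.
\]
They are proper with finite fibers, hence finite. Consequently reduced divisors form an open subset of $\Div$, and mobile pencils form an open subset of $\Pen$. Let $\Pm\subset P$ be the open set where $\Lambda$ is mobile.

The sections $s^2h,sth,t^2h$ in \eqref{eq:Q} are independent because $t/s$ is nonconstant. So $Q(s,t,h)$ has rank $3$. It is quadratic in $h$, and a change of the basis $s,t$ multiplies it by the square of the determinant (cf.\ \cite[Lemma 2.2]{P}). Using Lemma \ref{lem:module}.(2) again, we obtain a morphism
\[
\tQ:P\to\Phi_3(X,L),\qquad\text{with}\quad\tQ(\Lambda+E,F)=\tQ(\Lambda,F+2E).
\]

If $T\subset\Sigma$ has type $(p,q)$, then $\pi^{-1}(T^\circ)\to T^\circ$ is Zariski locally trivial with fiber $\G(1,\P^p)\times\P^q$. Thus $P(T)$ is irreducible and $W(T)=\tQ(P(T))$. A general pencil in a mobile system is mobile, so $T$ is mobile exactly when $P(T)$ meets $\Pm$.
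\end{defrem}

\begin{proposition}\label{prop:fibers}
$(1)$ $\tQ$ maps $\Pm$ bijectively onto $\Phi_3(X,L)$. The fiber of $\tQ$ through $(\Lambda,F)\in\Pm$ is $\{(\Lambda+E,F-2E)\mid0\le2E\le F\}$. In particular $\tQ$ is finite and surjective.

$(2)$ Every closed subvariety $Z\subset P$ meeting $\Pm$ is mapped birationally onto its image.
\end{proposition}

\begin{proof}
(1) Write a point of $\Phi_3(X,L)$ as $Q=xy-z^2$ with $x,y,z\in H^0(L)$ independent. Put $f=z/x$, and let $D_0$ and $D_\infty$ be its divisors of zeros and poles. Since $y=f^2x$, the divisor $F=\dv(x)-2D_\infty$ is effective. Hence
\begin{equation}\label{eq:factor}
(x,z,y)=(s^2h,sth,t^2h),\qquad\dv(s)=D_\infty,\quad\dv(t)=D_0,\quad\dv(h)=F,
\end{equation}
and $\langle s,t\rangle$ is mobile. This proves surjectivity.

Conversely, let $Q=Q(s,t,h)$ come from $(\Lambda,F)\in\Pm$. The space $H=\langle s^2h,sth,t^2h\rangle$ is the smallest one with $Q\in\Sym^2H$, and $F$ is its fixed part. The tangent lines to the conic $Q=0$ in $\P(H^\vee)$ are given by the elements $(\alpha s+\beta t)^2h\in H$. So $Q$ determines $F$ and all members of $\Lambda$. The description of the fiber follows by removing the fixed part from a pencil.

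(2) Put $W=\tQ(Z)$. By (1), $Z\to W$ is generically injective, so it suffices to show that it is separable. The generic quadric of $W$ can be diagonalized over $\K(W)$, and takes the form $xy-z^2$ after adjoining square roots. Thus there are a smooth variety $S$, a dominant \'etale map $S\to W$, and sections $x,y,z$ of $L$ on $U\times S$ expressing the quadrics in this form.

Carry out the factorization \eqref{eq:factor} on the smooth variety $U\times S$. After shrinking $S$, the sections $s,t$ have no common component on any fiber. By \ref{nr:Picard}.(2) and Lemma \ref{lem:module}, after shrinking again, $(s,t,h)$ defines a morphism $S\to\Pm$ lifting $S\to W$. By (1) its image is a dense subset of $Z$. Hence $\K(W)\subset\K(Z)\subset\K(S)$, which proves separability.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:WA}.}
(1) Let $N$ be the fixed part of $|A|$. The map $(\Lambda,F)\mapsto(\Lambda-N,F+2N)$ embeds $\pi^{-1}(A)=\G(1,\P^p)\times\P^q$ in $\pi^{-1}(A-N)$ and commutes with $\tQ$. Its image meets $\Pm$. By Proposition \ref{prop:fibers}, $\pi^{-1}(A)\to W(A)$ is finite and birational. The hyperplane class pulls back to $\mathcal O(2,2)$ by \ref{dr:spaces}. Since $\G(1,\P^p)$ has degree $c_{p-1}$, the formula follows.

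(2) By (1), it suffices to show that $\tQ$ is a closed embedding on $\pi^{-1}(A)$ exactly when no such $E$ exists.

Suppose that two distinct points have the same image. They are $(\Lambda+E_i,F-2E_i)$, $i=1,2$, with $\Lambda$ mobile, $E_1\sim E_2$ and $E_1\ne E_2$. Put $E_i'=E_i-\min(E_1,E_2)$. Then $E_1'$ and $E_2'$ are distinct and linearly equivalent, $E_1'\le E_1$, and $2E_2'\le F-2E_1$. So their class satisfies the three inequalities.

Next, a tangent vector at $(\Lambda,F)=(\langle s,t\rangle,\dv h)$ is a triple $(\dot s,\dot t,\dot h)$ of sections modulo $\Lambda\oplus\Lambda\oplus\K h$. Put $(x,z,y)=(s^2h,sth,t^2h)$ and $H=\langle x,y,z\rangle$. The vector is killed by $d\tQ$ if and only if
\[
\dot x\cdot y+x\cdot\dot y-2z\cdot\dot z\in\K Q\quad\text{in }\Sym^2H^0(L).
\]
This forces $\dot x,\dot y,\dot z\in H$, and these define an endomorphism of $H$ which preserves $\K Q$ as a derivation. Such endomorphisms form the $4$-dimensional space $\mathfrak{so}_3\oplus\K$. This space is therefore the image of the injection $\End(\Lambda)\to\End(\Sym^2\Lambda)=\End(H)$. After changing $\dot s,\dot t$ by elements of $\Lambda$, we have $\dot x=\dot y=\dot z=0$. This means
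\[
(\dot s,\dot t,\dot h)=(fs,ft,-2fh)\quad\text{for some }f\in\K(X).
\]
Every triple of sections of this form is killed by $d\tQ$. It is a nonzero tangent vector exactly when $f$ is nonconstant, and then the polar divisor of $f$ satisfies the three inequalities. Conversely, given an effective $E$ satisfying them, choose $\Lambda$ and $F$ containing $E$ and a nonconstant $f\in H^0(\mathcal O_X(E))$. Then $d\tQ$ is not injective at $(\Lambda,F)$. \qed

\section{Irreducible decomposition of $\Phi_3(X,L)$}

\noindent We first treat an arbitrary class $L$, and then let $L$ vary in its coset.
\medskip

\noindent{\bf Proof of Theorem \ref{thm:main1}.}
Part (1) follows from \ref{dr:spaces} and Proposition \ref{prop:fibers}.(2).

(2) By Proposition \ref{prop:fibers}.(1), $\Phi_3(X,L)$ is covered by the images of the components $Z$ of $P$ which meet $\Pm$. Given such a $Z$, let $T=\pi(Z)$ have type $(p,q)$. A dense subset of $Z$ lies over $T^\circ$, so $Z\subset P(T)$. Hence $Z=P(T)$ and $T$ is mobile. Let $T'$ be a component of $\Sigma^{p,q}$ containing $T$. By semicontinuity $T'$ has type $(p,q)$ and $T^\circ\subset T'^\circ$. Thus $Z\subset P(T')$, which forces $T=T'\in\mathcal T$.

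If $W(T_1)=W(T_2)$ with $T_i\in\mathcal T$, then the unique preimage in $\Pm$ of a general point lies in both $P(T_1)$ and $P(T_2)$. Hence $P(T_1)=P(T_2)$ and $T_1=T_2$.

(3) The variety $W(T)$ is a component if and only if $\dim_{[Q]}\Phi_3(X,L)\le\dim W(T)$ for general $[Q]\in W(T)$. As $\tQ$ is finite and surjective, this local dimension is the maximum of the local dimensions of $P$ along $\tQ^{-1}([Q])$. Proposition \ref{prop:fibers}.(1) now gives the criterion. In the last case of the statement, $P(T)$ contains a nonempty open subset of $P$ and only $E=0$ occurs. \qed

\begin{remark}\label{rem:reduced}
The proof shows that each component of $\Phi_3(X,L)$ is the image of a unique component $Z$ of $P$ meeting $\Pm$. Conversely, the image of such a $Z$ is a component whenever $F$ is reduced at a general point of $Z$.
\end{remark}

The key to Theorem \ref{thm:main2} is that multiple components cannot move in a maximal family of divisors.

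\begin{lemma}\label{lem:rigid}
Let $D$ be an irreducible component of $\Div$ and $F\in D$ a general member. An effective divisor $E$ satisfies $2E\le F$ if and only if $E\le E_D$.
\end{lemma}

\begin{proof}
The morphism $\delta:\Div\times\Div\to\Div$, $(E,R)\mapsto2E+R$, is finite. Let $Y$ be a component of $\delta^{-1}(D)$ which maps onto $D$, and let $Y_1$ be its first projection. The morphism
\[
Y_1\times Y\to\Div,\qquad(E',(E,R))\mapsto E'+E+R,
\]
is finite. Its image is irreducible and contains $D$, so it equals $D$. Therefore $\dim Y_1+\dim Y=\dim D=\dim Y$, and $Y_1$ is a single divisor $E$. Every member of $D$ then contains $2E$, so $E\le E_D$. A general $F$ avoids the images of the components of $\delta^{-1}(D)$ which do not map onto $D$. This proves one implication, and the other holds by definition.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main2}.}
Fix a coset $\lambda$ of $J$. Only finitely many components $G\times D$ of $\Pen\times\Div$ are sent into $\lambda$ by $(\Lambda,F)\mapsto2[\Lambda]+[F]$. For $L\in\lambda$, the set $P$ is the union of their fibers $(G\times D)_L$. In each $G\times D$ choose a dense open subset $\Omega$ on which the following hold:
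\begin{enumerate}
\item[(i)] $(\Lambda,F)$ lies on no other component;
\item[(ii)] $h^0([\Lambda])$, $h^0([F])$ and $\dim_{\Lambda+E_D}\Pen$ take their minimal values on $G\times D$;
\item[(iii)] Lemma \ref{lem:rigid} holds for $F$, and $\Lambda$ is mobile if $G$ contains a mobile pencil.
\end{enumerate}
For general $L$, each $(G\times D)_L$ is empty or of pure dimension $\dim G+\dim D-\dim J$, and it meets $\Omega$ in a dense subset. Consequently
\begin{equation}\label{eq:local}
\dim_{(\Lambda,F)}P=\dim_\Lambda\Pen+\dim_F\Div-\dim J\qquad\text{at every point of }P.
\end{equation}
By (i), the components of $P$ are the components of these fibers, and each belongs to just one pair $(G,D)$.

The pencils in the classes $A\in[G]$ with minimal $h^0(A)$ form a Grassmann bundle. It is irreducible and contains a dense subset of $G$, so it lies in $G$. The same holds for $D$. By (ii), a dense open subset of $(G\times D)_L$ is therefore a bundle with fibers $\pi^{-1}(A)$ over a dense open subset of $\Sigma(G,D)$. So the components of $(G\times D)_L$ are the $P(T)$, where $T$ is a component of $\Sigma(G,D)$. By (iii), they meet $\Pm$ exactly when $G$ contains a mobile pencil.

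Assume this, and let $(\Lambda,F)\in P(T)$ be general. The divisors to be tested in Theorem \ref{thm:main1}.(3) are those with $0\le E\le E_D$. Adding a fixed effective divisor is a homeomorphism of $\Div$, or of $\Pen$, onto a closed subset. Since $D\subset\Div+2E$, we get
\[
\dim_{F-2E}\Div=\dim D,\qquad\dim G\le\dim_{\Lambda+E}\Pen\le\dim_{\Lambda+E_D}\Pen.
\]
By \eqref{eq:local}, $W(T)$ is thus a component if and only if $\dim_{\Lambda+E_D}\Pen=\dim G$. By (ii), this says that $G+E_D$ is a component of $\Pen$. Remark \ref{rem:reduced} completes the proof. \qed
\medskip

\noindent{\bf Proof of Corollary \ref{cor:fg}.}
The group $J$ is divisible and finitely generated, hence zero. So every $L$ is general. The components of $\Div$ are the complete linear systems, and those of $\Pen$ are their Grassmannians of lines. For $G=\G(1,|A|)$ and $D=|L-2A|$ we have $E_D=E_A$. Finally, $G+E_A$ fills $\G(1,|A+E_A|)$ exactly when $h^0(A+E_A)=h^0(A)$. \qed

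\section{The case of curves}

\noindent Let $C$, $L$, $d$ and $n$ be as in Theorem \ref{thm:curves}. Here $\Pen$ is the union of the $G^1_a$, and $\Div$ is the union of the symmetric products $C_b$. For $a\le d/2$ we put $b=d-2a$, and write $P_a$ for the part of $P$ in $G^1_a\times C_b$.

\begin{notrem}\label{nr:G1a}
Fix $o\in C$ and normalize the Poincar\'e bundles to be trivial along $o$. For $r\gg0$ the spaces $H^0(A+ro)$ form a vector bundle $\mathcal E$ of rank $a+1-g+r$ on $\Pic^a(C)$. Let $\mathcal S$ be the tautological subbundle on $\mathrm{Gr}(2,\mathcal E)$. Then $G^1_a$ is the zero locus of the map from $\mathcal S$ to the bundle with fibers $(A+ro)|_{ro}$. The latter has rank $r$ and trivial Chern classes (cf.\ \cite[IV.3 and VII.2]{ACGH}). In particular every component of $G^1_a$ has dimension at least $2a-g-2$. As $P_a$ is a fiber of $G^1_a\times C_b\to\Pic^d(C)$, every component of $P_a$ has dimension at least $n$.
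\end{notrem}

\begin{lemma}\label{lem:curves}
Let $g<a<d/2$.
\begin{enumerate}
\item $G^1_a$ is irreducible of dimension $2a-g-2$.
\item The locus in $P_a$ where $[\Lambda]$ is special has dimension at most $\max(n-1,\,d/2-2)$.
\item If $d\ge4g$, the complementary locus is irreducible of dimension $n$. At its general point $\Lambda$ is mobile and $F$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the argument of Clifford and Martens. Consider a $\tau$-dimensional family of special classes $A$ of degree $a$ with $h^0(A)=p+1$. Addition maps the union of the products $|A|\times|K_C-A|$ to $|K_C|$ with finite fibers. Hence $\tau+p+(p+g-a-1)\le g-1$, that is, $\tau+2p\le a$. So the special pencils form a set of dimension at most $a-2$.

(1) Since $a-2<2a-g-2$, the nonspecial pencils are dense in $G^1_a$. They form a Grassmann bundle over an open subset of $\Pic^a(C)$.

(2) If $L-2A$ is nonspecial, then $\dim|L-2A|=b-g$, and $a-2+b-g\le n-1$. Otherwise $\dim|L-2A|\le b/2$ by Clifford's theorem, and $a-2+b/2=d/2-2$.

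(3) The set $\widetilde C_b=\{(A,F)\in\Pic^a(C)\times C_b\mid2A+[F]=L\}$ is a finite \'etale cover of $C_b$. Since $b\ge1$, we may restrict it to a curve $C+F_0\subset C_b$. There it is the pullback of multiplication by $2$ under an Abel--Jacobi map, and this is connected \cite[\S9]{Mi}. Thus $\widetilde C_b$ is irreducible. Its image in $\Pic^a(C)$ has dimension $\min(b,g)$.

If $A$ is special or has a base point, then $K_C-A+x$ is effective for some $x\in C$. Such classes form an empty set or a set of dimension at most $2g-a$. Now $2g-a<\min(b,g)$, because $a>g$ and $a+b=(d+b)/2>2g$. So at a general point of $\widetilde C_b$ the class $A$ is nonspecial and mobile, and $F$ is reduced. The locus in question is a $\G(1,\P^{a-g})$-bundle over a dense open subset of $\widetilde C_b$. Its dimension is $b+2(a-g-1)=n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:curves}.(1).}
If $a\le g$, then $b\ge2g+1$. So $P_a$ is a $\P^{b-g}$-bundle over $G^1_a$, and the general $F$ in each fiber is reduced. If $g<a<d/2$, then $P_a$ is irreducible by \ref{nr:G1a} and Lemma \ref{lem:curves}, since $d/2-2<n$. If $a=d/2$, then $F=0$ and $P_a$ is the disjoint union of $4^g$ Grassmannians of pencils in very ample systems. Remark \ref{rem:reduced} now gives the list. Sharpness is shown in Example \ref{ex:sharp}.

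It remains to compute the degree in (b). We work modulo numerical equivalence. Let $u,v$ be the Chern roots of $\mathcal S^\vee$, put $\sigma=u+v$, and let $\xi$ be the class of $o+C_{b-1}$ in $C_b$. By \ref{dr:spaces} and Proposition \ref{prop:fibers}.(2), the degree is $\int_{P_a}(2\sigma+2\xi)^n$.

By Poincar\'e's formula, $\xi^{b-g+j}$ pushes forward to $\theta^j/j!$ on $\Pic^b(C)$. The same formula for $\P(\mathcal E)=C_{a+r}$ gives the Segre classes $s_i(\mathcal E)=\theta^i/i!$ (cf.\ \cite[Example 14.4.5]{F}). Put $e=a+1-g$. Passing through the flag bundle, one pushes a symmetric polynomial $\phi(u,v)$ down from $\mathrm{Gr}(2,\mathcal E)$ by expanding $-\frac12(u-v)^2\phi$ and replacing $u^{e+r-1+i_1}v^{e+r-1+i_2}$ by $s_{i_1}(\mathcal E)s_{i_2}(\mathcal E)$.

The zero scheme in \ref{nr:G1a} has the expected dimension and is smooth over the nonspecial classes. So $G^1_a$ has class $(uv)^r$. Hence $\sigma^{2e-4+i}$ on $G^1_a$ pushes forward to $\theta^i/i!$ times the coefficient of $(uv)^{e-1+i}$ in
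\[
-\tfrac12(u-v)^2(u+v)^{2e-4+i}(u+v)^i.
\]
This coefficient is $c_{e-2+i}$.

The fiber $P_a$ of $G^1_a\times C_b\to\Pic^d(C)$ has codimension $g$, and the map is smooth at its general point. Also $A\mapsto L-2A$ pulls $\theta$ back to $4\theta$. For $k=b-g+j$ and $i=g-j$ we have $n-k=2e-4+i$, and the projection formula gives
\[
\int_{P_a}\sigma^{n-k}\xi^k=\int_{\Pic^a(C)}c_{a-1-j}\frac{\theta^{g-j}}{(g-j)!}\cdot\frac{4^j\theta^j}{j!}=4^j\binom gj c_{a-1-j}.
\]
The integral vanishes unless $0\le j\le g$. Expanding $(2\sigma+2\xi)^n$ proves the formula. \qed
\medskip

\noindent{\bf Proof of Theorem \ref{thm:curves}.(2).}
We have $E_{C_b}=0$, so the relevant admissible pairs are the $(G,C_b)$ with $G\in\mathcal G_a$. By Theorem \ref{thm:main2} we must count the components of $\Sigma(G,C_b)$. Let $T'$ be the normalization of $[G]$. Then $\Sigma(G,C_b)$ is the image of the fiber $Y$ over $L$ of
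\[
T'\times C_b\to\Pic^d(C),\qquad(A,F)\mapsto2A+[F].
\]
If $\tau+b<g$, then $Y$ is empty. If $\tau+b=g$, the set $\{A\mid h^0(L-2A)>0\}$ has class $4^\tau\theta^\tau/\tau!$, and it moves by translations as $L$ varies. It meets $[G]$ transversally by Kleiman's theorem \cite{Kl}, which gives the stated number.

Let $\tau+b>g$. As a general fiber of a morphism from a normal variety in characteristic $0$, $Y$ is normal. Take $N\gg0$ and distinct points $x_1,\dots,x_{N-b}\in C$. The variety
\[
Y'=\{(A,F')\in T'\times C_N\mid 2A+[F']=L+\textstyle\sum x_i\}
\]
is a $\P^{N-g}$-bundle over $T'$ and is finite over $C_N$. Inside it, $Y$ is cut out by the pullbacks of the $N-b$ ample divisors $x_i+C_{N-1}$ \cite[VII.2]{ACGH}. By \cite{FL}, a section of an ample bundle on a projective variety has nonempty connected zero locus if the rank is less than the dimension. Since $N-b<\tau+N-g$, the normal scheme $Y$ is nonempty and connected, hence irreducible. \qed

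\section{Examples}

\noindent We illustrate the criteria, and show that the remaining hypotheses are needed.

\begin{example}\label{ex:cone}
Let $X$ be the cone over a rational normal curve of degree $d\ge2$, with ruling $R$ and hyperplane class $L=dR$. Since $\Pic(X)=\mathbb ZL$, no element of $\Sigma$ is Cartier. By Corollary \ref{cor:fg}, the components of $\Phi_3(X,L)$ are the $W(\ell R)$ with $1\le\ell\le d/2$.
\end{example}

\begin{example}\label{ex:F4}
Let $X$ be the Hirzebruch surface with fiber $f$ and a section $E$ with $E^2=-4$. Take the very ample class $L=2E+9f$. Then $\Sigma$ consists of the eight classes $af$ and $E+af$, $1\le a\le4$. The mobile ones are as follows.
\[
\begin{array}{c|ccccc}
A&f&2f&3f&4f&E+4f\\\hline
E_A&0&0&E&E&0\\
h^0(A)&2&3&4&5&6\\
h^0(A+E_A)&2&3&4&6&6
\end{array}
\]
So the components are $W(f)$, $W(2f)$, $W(3f)$ and $W(E+4f)$. Theorem \ref{thm:Park} detects only the last. Note that $W(3f)$ is a component although $|L-6f|$ has no reduced member.
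\end{example}

\begin{example}\label{ex:sharp}
Let $C$ be hyperelliptic of genus $g\ge3$, with $H$ the class of the $g^1_2$. Take $L=2gH$ and $a=2g-2$, so that $d=4g$, $b=4$ and $n=2g-2$. By Lemma \ref{lem:curves}, $\dim P_a=n$, and the nonspecial pencils give one component of $\Phi_3(C,L)$. On the other hand $L-2K_C=2H$, so
\[
\pi^{-1}(K_C)=\G(1,\P^{g-1})\times\P^2
\]
also has dimension $n$ and is a component of $P_a$. At its general point $\Lambda$ is mobile and $F$ is reduced. By Remark \ref{rem:reduced}, $W(K_C)$ is a second component with the same $a$. Thus Theorem \ref{thm:curves}.(1) fails for $d=4g$. Since $\Sigma(G^1_a,C_4)$ is the image of the irreducible variety $\widetilde C_4$, the conclusion of Theorem \ref{thm:main2} also fails for this special $L$.
\end{example}

\noindent{\bf Proof of Theorem \ref{thm:universal}.}
Let $Z$ be the given set. After a Veronese embedding, $Z\subset\P(N_0)$ is an intersection of quadrics and contains no line. Put $N=N_0\otimes\K^2$, and let $Y=Z\times\P^1\subset\P(N)$ be the Segre image. Then $Y$ is an intersection of quadrics. Its lines are the $\{z\}\times\P^1$, and they form a closed subset of $\G(1,\P(N))$ isomorphic to $Z$.

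Let $V\subset\Sym^2N$ be spanned by the $y^2$ with $[y]\in Y$. The linear forms on $\Sym^2N$ which vanish on $V$ correspond to the quadrics containing $Y$. So for $0\ne w\in N$ we have $w^2\in V$ if and only if $[w]\in Y$. Hence a $2$-dimensional subspace $\Lambda\subset N$ satisfies $\Sym^2\Lambda\subset V$ if and only if $\P(\Lambda)\subset Y$.

Let $R\subset\Sym N$ be the subalgebra generated by $V$, graded with $R_1=V$. Put
\[
X=\operatorname{Proj}R[w_0,w_1],\qquad L=\mathcal O_X(1),
\]
where $w_0,w_1$ are variables of degree one. The ring $R[w_0,w_1]$ is a domain of depth at least $3$. Therefore $X$ is linearly normal and $H^1(X,\mathcal O_X)=0$. It follows that $\Pic(X)$ equals the N\'eron--Severi group, which is finitely generated \cite[XIII.5.1]{SGA}. Moreover
\[
I(X,L)_2=\ker(\Sym^2V\to\Sym^4N)=I(\P(N^\vee),\mathcal O(2))_2\cap\Sym^2V.
\]
By Corollary \ref{cor:fg} and Theorem \ref{thm:WA}, $\tQ$ is an isomorphism from $\G(1,\P(N))$ onto $\Phi_3(\P(N^\vee),\mathcal O(2))$. The quadric attached to $\Lambda$ lies in $\Sym^2V$ exactly when $\Sym^2\Lambda\subset V$. Thus $\Phi_3(X,L)$ is isomorphic to the set of lines of $Y$, and so to $Z$. \qed

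\end{document}
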